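# Gluing bifurcations and chaotic depinning of forced liquid ridges and drops on heterogeneous substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The depinning of liquid ridges and drops from a periodic array of hydrophobic stripes is analyzed for weak wettability contrast near the spinodal threshold of the film. The lubrication equation is reduced rigorously to three ordinary differential equations. With two stripes per downstream period, the stability diagram of ridges, drops and rivulets is obtained in closed form, and rocking ridges are shown to turn into sliding ridges in a gluing bifurcation. Where the stability boundaries meet, the drops obey the Lorenz equations, and the classical Lorenz parameters are attained. The lubrication equation therefore has an attractor of chaotically stick-slipping drops for an open set of parameters. With one stripe per period it has Shil'nikov orbits and horseshoes.

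## I. INTRODUCTION

A drop on a chemically patterned incline stays at rest until the driving force overcomes the defects that hold it. It then advances in stick-slip fashion [1]. Thiele and Knobloch [2] described this transition with a thin film equation and found that a ridge depins through either a saddle-node infinite period (sniper) bifurcation or a Hopf bifurcation. Three-dimensional drops were treated in Ref. [3].

The closest earlier work is that of Beltrame, Knobloch, Hänggi and Thiele [4]. They computed the stability regions of steady and stick-slipping ridges (SR, SSR), steady and stick-slipping drops (SD, SSD), and rivulets. Their study left three questions open:

- The transitions were interpreted with a planar model [5] that was not derived from the film equation.
- A global bifurcation joining rocking and sliding ridges, organized by a Takens–Bogdanov point, was conjectured.
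- The interaction of such a point with the transverse instability was proposed as the organizing center of the problem. Chaos was considered possible, but no conclusive evidence for it was found.

Later studies treat large contact angles [6], contact line asymptotics [7] and spot-like defects [8]. Chaotic pearling has been seen in simulations on *homogeneous* substrates [9]. To our knowledge the three questions remain open.

Here we answer them for structures of small amplitude, using the equation, disjoining pressure and stripe profile of Ref. [4]. The main result is a state absent from the diagram of Ref. [4]: a robust attractor on which a drop slips from stripe to stripe at chaotic times.

Several ingredients are known. Amplitude equations with 2:1 resonant forcing are standard [10], and traveling forcing has been studied for the Cahn–Hilliard equation [11]. Lorenz-type systems are normal forms for triple instabilities with symmetry [12]. The view of the Lorenz system as an oscillator with memory appears in Ref. [13], where it is also applied to walking droplets. The use of a nilpotent point to prove chaos follows Refs. [14,15]. Our contribution is to locate these structures in the depinning problem and to calculate the coefficients that decide whether they occur.

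Section II describes the model and its reduction. Section III contains the results and their proofs. They are interpreted in Sec. IV, and Sec. V states their limits.

## II. MODEL AND ANALYTICAL TOOLS

### A. Lubrication equation

The film thickness obeys [4]

$$
\partial_t h=\nabla\cdot[h^3(\nabla p-\mu\mathbf e_x)],\qquad p=-\Delta h-\Pi_0(h)+\epsilon\,\xi(x)e^{-h},\tag{1}
$$

with $\Pi_0(h)=b/h^3-e^{-h}$ and $b=0.1$. Here $\mu\ge0$ is the driving force and $\epsilon>0$ is the wettability contrast. The stripes have spacing $\ell$ and a smooth profile

$$
\xi=\sum_{m\ge1}\xi_m\cos(2\pi mx/\ell),\qquad \xi_1>0,
$$

with fixed $\xi_m$. This includes the $\mathrm{cn}^2$ profile of Ref. [4].

We impose periods $L_x=N\ell$ and $L_y=L$. We take $N=2$, except in Sec. III E, where $N=1$ as in Ref. [4]. Stability refers to volume-conserving perturbations with these periods, modulo translations in $y$. Angle brackets denote spatial averages, and $u=h-\bar h$ with $\bar h=\langle h\rangle$.

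We define

$$
P=\Pi_0'(\bar h),\qquad s_j=\Pi_0^{(j)}(\bar h)/P,\qquad n=3/\bar h,
$$

$$
g=-\frac{s_2^2+3s_3}{24},\qquad \kappa=-\frac{2s_2^2+s_3}{4},\qquad \gamma=\frac\kappa g,\qquad G=\bar h^3P^2g .
$$

Throughout, $P>0$, $g>0$ and $s_2<3$. With $k=2\pi/L_x$ and $q=2\pi/L$ we set $\theta=kx$, $\eta=qy$, $K_x=k^2/P$ and $K_y=q^2/P$. The unforced flat film has growth rates

$$
\lambda_x=\bar h^3k^2(P-k^2),\qquad \lambda_y=\bar h^3q^2(P-q^2).
$$

Both vanish at $L_x=L=L_*\equiv2\pi/\sqrt P$.

### B. Center manifold and force balance

At $\epsilon=\mu=0$ and $K_x=K_y=1$, the linearization of Eq. (1) in the variables $(\theta,\eta)$ is $-\bar h^3P^2\Delta(\Delta+1)$. On functions of zero mean it is sectorial, with a four-dimensional kernel and all other eigenvalues at most $-2\bar h^3P^2$. Near $u=0$ the right side of Eq. (1) is a smooth map between little Hölder spaces and depends smoothly on the parameters.

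The center manifold theorem [16] therefore gives a locally invariant, exponentially attracting manifold

$$
h=\Phi=\bar h+a\cos(\theta-\varphi)+B\cos(\eta-\eta_0)+\text{other Fourier modes}.
$$

It respects the symmetries and has any prescribed finite smoothness in amplitudes and parameters. Small compact sets that are asymptotically stable on the manifold are asymptotically stable for Eq. (1).

The O(2) symmetry in $y$ makes $\eta_0$ constant, and we set it to zero. With $A=ae^{i\varphi}$ and $z=B^2$, the reduced equations are

$$
\dot A=\mathbf f(A,z),\qquad \dot z=2zS(A,z).\tag{2}
$$

For $N=2$, translation by $\ell$ makes $\mathbf f$ odd and $S$ even in $A$. We call states with $A\neq0$ *ridges* if $z=0$ and *drops* if $z>0$. States with $A=0$ and $z>0$ are *rivulets*. The position of a ridge or drop is $\varphi/k$.

Let $\chi$ be the periodic solution of $\nabla\cdot[h^3(\nabla\chi-\mathbf e_x)]=0$. Then Eq. (1) reads $\partial_th=-\mathcal K(p-\mu\chi)$ with $\mathcal K=-\nabla\cdot h^3\nabla$. Let $\zeta_i$ be real coordinates on the manifold. Pairing this equation with $\mathcal K^{-1}\partial_i\Phi$ gives the exact balance

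$$
\sum_j\Gamma_{ij}\dot\zeta_j=-\partial_i\mathcal E(\Phi)+\mu\langle\chi\,\partial_i\Phi\rangle ,\tag{3}
$$

where

$$
\Gamma_{ij}=\langle\partial_i\Phi\,\mathcal K^{-1}\partial_j\Phi\rangle,\qquad
\mathcal E=\Big\langle\tfrac12|\nabla h|^2-\int^h\Pi_0-\epsilon\xi e^{-h}\Big\rangle .
$$

At $\epsilon=\mu=0$, $\Phi$ is even and $\chi$ is odd in $\theta-\varphi$. In that case $\dot\varphi=0$ and

$$
\Gamma_{\varphi a}=\Gamma_{\varphi B}=\langle\chi\partial_a\Phi\rangle=\langle\chi\partial_B\Phi\rangle=0,\qquad
\langle\chi\partial_\varphi\Phi\rangle=\frac Dk,\qquad D\equiv\langle u\,\partial_x\chi\rangle .\tag{4}
$$

## III. RESULTS

### A. Drops and ridges without forcing: $\epsilon=\mu=0$

Set $\varphi=0$. We write $[w]_{ij}$ or $w_{ij}$ for the coefficient of $\cos i\theta\cos j\eta$ in a function $w$, and $O_j$ for terms of degree at least $j$ in $(a,B)$. By the implicit function theorem, each small $(a,B)$ is a steady state for unique $K_x,K_y$ near 1. Steady states satisfy

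$$
(i^2K_x+j^2K_y-1)\,u_{ij}=\Big[\frac{s_2}2u^2+\frac{s_3}6u^3+\frac{s_4}{24}u^4+\dots\Big]_{ij}\tag{5}
$$

for $(i,j)\ne(0,0)$. To leading order this gives

$$
u_{20}=\frac{s_2a^2}{12},\quad u_{02}=\frac{s_2z}{12},\quad u_{11}=s_2aB,\quad
u_{30}=\frac{s_2^2+s_3}{192}a^3,\quad u_{21}=\frac{7s_2^2+3s_3}{48}a^2B,\tag{6}
$$

$$
K_x=1-ga^2-\kappa z+O_4.\tag{7}
$$

At $K_x=K_y=1$ the reduced field is $O_3$ by symmetry. Equation (1) then shows that, on the manifold, $p-\langle p\rangle=O_3$ and that its cubic part contains only critical modes. Hence the quadratic terms of $\Phi$ are also given by Eq. (6), and

$$
\dot a=-G(a^2+\gamma z)a+O_5,\qquad \dot B=-G(z+\gamma a^2)B+O_5 .
$$

The stripes act through the coefficients $W_j=[e^{-u}]_{j0}$. From Eq. (6), up to $O_6$,

$$
[u^2]_{20}=\frac{a^2}2+au_{30}+Bu_{21}+\frac{u_{11}^2}4,\qquad
[u^3]_{20}=\frac{s_2a^2(a^2+13z)}8,\qquad
[u^4]_{20}=\frac{a^2(a^2+3z)}2 .
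$$

Expanding $e^{-u}$ and eliminating $u_{20}$ with Eq. (5), we obtain

$$
W_2=\frac{a^2}4\Big(1-\frac{s_2}{4K_x-1}\Big)(1+w_1a^2+w_2z+O_4),\tag{8}
$$

$$
w_1=\frac{s_2^2+s_3}{96}+\frac{3-s_4-s_2(3+s_3)}{12(3-s_2)},\qquad
w_2=\frac{19s_2^2+3s_3}{24}+\frac{3(3-s_4)-13s_2(3+s_3)}{12(3-s_2)} .
$$

Similarly,

$$
W_1=-a\,[1+w_0z+O(a^2)+O_4],\qquad w_0=\tfrac14-\tfrac12s_2.\tag{9}
$$

The driving acts through $D$. Put

$$
\psi=3\ln(h/\bar h)=nu-\frac{n^2u^2}{6}+\frac{n^3u^3}{27}+\dots,
$$

so that $\Delta\chi=\partial_x\psi-\nabla\psi\cdot\nabla\chi$. The coefficients we need are

$$
\psi_{20}=\frac{n(s_2-n)a^2}{12},\qquad \psi_{11}=n\Big(s_2-\frac n3\Big)aB,
$$

$$
\psi_{10}=na-\frac{n^2s_2\,a(a^2+12z)}{72}+\frac{n^3a(a^2+2z)}{36}.
$$

Writing $k\chi=\sum\chi_{ij}\sin i\theta\cos j\eta$ and solving order by order, we find

$$
\chi_{20}=\frac{\psi_{20}}2-\frac{n^2a^2}8,\qquad \chi_{11}=\frac{\psi_{11}}2,\qquad
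\chi_{10}=\psi_{10}+na(\chi_{20}-\psi_{20})+\frac{nB\chi_{11}}2 .
$$

Since $D=a\chi_{10}/2+u_{20}\chi_{20}+u_{11}\chi_{11}/4+O_6$, it follows that

$$
D=\frac{na^2}2(1+d_1a^2+d_2z+O_4),\tag{10}
$$

$$
d_1=\frac{s_2^2}{144}-\frac{ns_2}{12}-\frac{n^2}{18},\qquad d_2=\frac{s_2^2}4-\frac{n^2}{36}.
$$

### B. Depinning force on an inclined substrate: $\mu>0$

We first find the linear terms of Eq. (2). At $\epsilon=0$ the driving adds $i\nu A$ to $\dot A$, with $\nu=3\bar h^2k\mu$.

At $\mu=0$ the steady film $h_0$ contains the term $-\epsilon\xi_1e^{-\bar h}\cos2\theta/[P(4K_x-1)]$. The linearization about it is $\nabla\cdot h_0^3\nabla[-\Delta-\Pi_0'(h_0)-\epsilon\xi e^{-h_0}]$. To first order in $\epsilon$ the eigenvalue of $\cos\eta$ is unchanged, because $\langle\xi\rangle=0$. The eigenvalues of $\cos\theta$ and $\sin\theta$ become $\lambda_x\pm3\bar h^2k\epsilon R_0$, where

$$
R_0=\frac{k\xi_1e^{-\bar h}}{2n}\Big[1-\frac{s_2+n(K_x-1)}{4K_x-1}\Big].\tag{11}
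$$

The term $n(K_x-1)$ comes from the modulation of the mobility. Evaluating at $K_x=1$, we define

$$
\mu_c=\frac{\epsilon\,\xi_1\sqrt P\,\bar he^{-\bar h}(3-s_2)}{18},\qquad F=3\bar h^2\sqrt P\,\mu_c.\tag{12}
$$

We also need the amplitude dependence of this force. On the line $\varphi=\pi/4$, the rate $\dot\varphi$ is a smooth function of $(a^2,z)$ that vanishes at $\epsilon=\mu=0$. We may therefore write

$$
\dot\varphi=C\,(\mu-\epsilon R)+O(\epsilon^2+\mu^2),\qquad R=R_0\,(1+c_1a^2+c_2z+\dots).\tag{13}
$$

Here $C=3\bar h^2k$ at zero amplitude, and $c_1,c_2$ are evaluated at $K_x=K_y=1$.

To find $c_1$ and $c_2$, evaluate Eq. (3) at the steady states of Sec. III A. There $\dot\zeta$ is of first order in $(\epsilon,\mu)$, so $\Gamma$ may be taken from Eq. (4). These states have constant pressure, so the first-order change of $\Phi$ does not contribute to $\mathcal E$. Thus, to first order,

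$$
\Gamma_{\varphi\varphi}\dot\varphi=\frac{\mu D}k-\epsilon e^{-\bar h}\sum_m m\,\xi_mW_{2m}\sin2m\varphi .
$$

At $\varphi=\pi/4$ the term $m=2$ vanishes and the later terms are $O(a^6)$. Hence $R=k\xi_1e^{-\bar h}W_2/D+O(a^4)$ at these states. Dividing by Eq. (11) and using Eqs. (7), (8) and (10) gives

$$
c_1=w_1-d_1-\frac{ng}{3-s_2},\qquad c_2=w_2-d_2-\frac{n\kappa}{3-s_2}.\tag{14}
$$

**Table I.** Rounded values obtained by substitution in the formulas above.

| $\bar h$ | $P$ | $s_2$ | $s_3$ | $s_4$ | $g$ | $\kappa$ | $c_1$ | $c_2$ |
|---|---|---|---|---|---|---|---|---|
| 1.20 | 0.1565 | 1.157 | −10.91 | 62.27 | 1.308 | 2.059 | −3.56 | −5.92 |
| 1.60 | 0.1561 | −0.5602 | −0.9975 | 7.297 | 0.1116 | 0.0925 | −0.0346 | 0.134 |
| 1.62 | 0.1543 | −0.5854 | −0.8685 | 6.683 | 0.0943 | 0.0458 | −0.0130 | 0.269 |
| 1.65 | 0.1516 | −0.6197 | −0.6946 | 5.866 | 0.0708 | −0.0184 | 0.0152 | 0.452 |

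Two particular mean thicknesses are needed below. On $[1.60,1.65]$ we have $\Pi_0^{(5)}<0<\Pi_0^{(4)}$. With the endpoint values this gives $\Pi_0'''<0$ and $\Pi_0''<0$, so the first four derivatives are monotone there. On $[1.60,1.62]$ it follows that

$$
-0.586<s_2<-0.560,\qquad -1.01<s_3<-0.858,\qquad s_4<7.39 .
$$

These bounds imply $g>0.09$, $0.04<\kappa<0.096$ and $c_2>0.11$.

The function $\gamma c_2+\frac{13}2c_1$ is less than $-0.1$ at $\bar h=1.60$ and greater than $0.04$ at $\bar h=1.62$. At a zero of this function $c_1$ must be negative, since $\gamma c_2>0$. Hence there is $\bar h_L\in(1.60,1.62)$ at which

$$
c_1<0,\qquad \gamma>0,\qquad \rho\equiv-\frac{\gamma c_2}{c_1}=\frac{13}2.\tag{15}
$$

Next, $-4P^2\kappa=2\Pi_0''^2+\Pi_0'\Pi_0'''$ has derivative $5\Pi_0''\Pi_0'''+\Pi_0'\Pi_0^{(4)}>0$ on $[1.60,1.65]$. Thus $\kappa$ has a simple zero $\bar h_S\in(1.62,1.65)$. At this point $-1<s_2<0$ and $g=5s_2^2/24>0$.

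### C. Stability in the $(L,\mu)$ plane

Let $a^2$, $z$, $\lambda_x$, $\lambda_y$ and $\mu$ be $O(\epsilon)$. Up to relative errors $O(\epsilon)$, Eq. (2) is

$$
\dot A=(\lambda_x+i\nu)A+F\bar A-G(a^2+\gamma z)A,\qquad \dot z=2z[\lambda_y-G(z+\gamma a^2)].\tag{16}
$$

Define

$$
\Sigma=\lambda_x+\operatorname{Re}\sqrt{F^2-\nu^2}.
$$

At fixed stripe spacing, $\Sigma$ depends only on $\mu$ and $\lambda_y$ depends only on $L$. The stability regions are listed in Table II.

**Table II.** Stable states of Eq. (16). For $\gamma>1$ the drops are unstable.

| State | Region |
|---|---|
| Modulated film | $\Sigma<0$, $\lambda_y<0$ |
| Rivulet | $\lambda_y>0$, $\Sigma<\gamma\lambda_y$ |
| SR ($\mu<\mu_c$), SSR ($\mu>\mu_c$) | $\Sigma>0$, $\lambda_y<\gamma\Sigma$ |
| SD ($\mu<\mu_c$), SSD ($\mu>\mu_c$), for $-1<\gamma<1$ | $\Sigma>\gamma\lambda_y$, $\lambda_y>\gamma\Sigma$ |

The first two rows follow by linearization. For the others, note that the phase decouples: $\dot\varphi=\nu-F\sin2\varphi$. If $\nu<F$, it locks where $F\cos2\varphi=\sqrt{F^2-\nu^2}$. If $\nu>F$, it advances by $\pi$ in the time $T=\pi/\sqrt{\nu^2-F^2}$, which gives the mean speed $3\bar h^2\sqrt{\mu^2-\mu_c^2}$. In that case $2F\cos2\varphi=-d(\ln\dot\varphi)/dt$ has zero time average. In both cases $\lambda_x+F\cos2\varphi$ averages to $\Sigma$.

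For $z=0$, $a^{-2}$ obeys a linear equation. It has an attracting positive steady or $T$-periodic solution exactly when $\Sigma>0$. The time average of $Ga^2$ is then $\Sigma$, so the transverse growth rate is $\lambda_y-\gamma\Sigma$. This proves the third row.

For a steady or periodic drop, the time averages of $Ga^2$ and $Gz$ must equal

$$
\frac{\Sigma-\gamma\lambda_y}{1-\gamma^2}\qquad\text{and}\qquad\frac{\lambda_y-\gamma\Sigma}{1-\gamma^2}.\tag{17}
$$

Perturbations $(p_1,p_2)$ of $(\ln a^2,\ln z)$ satisfy

$$
\dot p_1=-2G(a^2p_1+\gamma zp_2),\qquad \dot p_2=-2G(\gamma a^2p_1+zp_2).
$$

If $|\gamma|<1$, then $|p_1|+|p_2|$ decays at a rate of at least $2G(1-|\gamma|)\min(a^2,z)$. If $\gamma>1$, the cone $p_1>0>p_2$ is invariant and $p_1-p_2$ grows exponentially in it.

It remains to show that SSD states exist when $|\gamma|<1$ and both quantities (17) are positive. Multiply the term $F\cos2\varphi(t)$ in the equation for $a$ by a parameter running from 0 to 1. At 0 there is a steady solution. Along its continuation, Eq. (17) bounds the total variation of $\ln a^2$ and $\ln z$ over a period, and hence their values. The decay estimate excludes a Floquet multiplier 1. The continuation therefore reaches parameter value 1.

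In the interior of each region these states are hyperbolic, so they persist in Eq. (1) for small $\epsilon$. At $\bar h=1.2$ we have $\gamma\approx1.57$. The bifurcation from ridges to drops is then subcritical, as found at larger amplitude in Ref. [4].

### D. Depinning of ridges and drops where the boundaries meet

At $\mu=\mu_c$ and $\lambda_x=0$, Eq. (16) is degenerate and the terms (14) become decisive. We take $K_x-1$ and $\mu-\mu_c$ to be $O(\epsilon^2)$. We expand about a state $(0,z_0)$, which is either the film ($z_0=0$) or a rivulet with $z_0=O(\epsilon^2)$. Write the exact linearization $M=D_A\mathbf f(0,z_0)$ as

$$
MA=(\hat\lambda+i\hat\nu)A+\hat Fe^{i\vartheta}\bar A .
$$

By Sec. III B, $\hat\nu$ and $\hat F$ equal $F+O(\epsilon^2)$, and $\vartheta=O(\epsilon)$. Up to constant multiples of $\epsilon^2$ and remainders $O(\epsilon^3)$,

$$
\hat\lambda=\lambda_x-G\gamma z_0,\qquad \hat\nu-\hat F=3\bar h^2\sqrt P(\mu-\mu_c),
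$$

and $Gz_0=\lambda_y$ for the rivulet. After division by $\epsilon^2$, the inverse function theorem applies. We may therefore prescribe $\hat\lambda$, $\hat\nu-\hat F$ and the rivulet's $z_0$ as arbitrary $O(\epsilon^2)$ quantities by choosing $\ell$, $\mu$ and $L$.

Put $A=e^{i(\pi/4+\vartheta/2)}(U+iV)$ and $\Theta=a^2+|z-z_0|$. For $\Theta=O(\epsilon^2)$,

$$
\begin{aligned}
\dot U&=\hat\lambda U-(\hat\nu+\hat F)V+O(a\Theta),\\
\dot V&=(\hat\nu-\hat F)U+\hat\lambda V-FU[c_1U^2+c_2(z-z_0)]+O\big((\epsilon^2|U|+|V|)\Theta\big).
\end{aligned}\tag{18}
$$

The second line follows from Eq. (13), because $\dot V=U\dot\varphi$ on $V=0$. Since $\dot\varphi$ vanishes identically at $\epsilon=\mu=0$, the rotation by $\vartheta/2$ changes its coefficients only by $O(\epsilon^2)$.

#### 1. Scenario (i): rocking ridges and gluing

*Let $c_1<0$, as holds at the value $\bar h=1.2$ of Ref. [4], and take $L$ slightly below $L_*$. For every small $\epsilon$ there is an interval of stripe spacings in which the following bifurcations occur at $\mu_{\rm sn}<\mu_g<\mu_{\rm hopf}<\mu_p$:*

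- *At $\mu_{\rm sn}$ a stable and an unstable SSR are created.*
- *At $\mu_g$ the unstable SSR splits into two unstable rocking ridges in a gluing bifurcation.*
- *At $\mu_{\rm hopf}$ these destabilize the two SR states in subcritical Hopf bifurcations.*
- *At $\mu_p$ the SR states merge with the film.*

Since $B$ decays, we set $z=z_0=0$. At $\hat\lambda=0$ and $\hat\nu=\hat F$, the matrix $M$ is nilpotent and nonzero. The normal form of the odd planar field is

$$
\ddot U=\mu_1U+\mu_2\dot U-a_3U^3-b_3U^2\dot U+\dots,\qquad \mu_1=-\det M,\quad \mu_2=\operatorname{tr}M .
$$

Equation (18) gives $a_3=-2F^2c_1+O(\epsilon^3)>0$. The number $-b_3$ is the coefficient of $U^2$ in the divergence of the field, so Eq. (16) gives $b_3=4G+O(\epsilon)>0$.

The unfolding for $a_3,b_3>0$ is known [17]. For small $\mu_1>0$ let $\Lambda=a_3\mu_2/(b_3\mu_1)$. To leading order there is a fold of large cycles at $\Lambda\approx0.752$, a gluing bifurcation at $\Lambda=4/5$ and a subcritical Hopf bifurcation at $\Lambda=1$. A pitchfork occurs at $\mu_1=0$. The large cycles encircle $A=0$ and represent sliding. The small cycles do not, and represent rocking.

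Now choose $\ell$ so that $\mu_2$ is small and positive where $\mu_1=0$. We have $\partial_\mu\mu_1=-6\bar h^2kF+O(\epsilon^2)$ and $\partial_\mu\mu_2=O(\epsilon)$. The three curves have slopes $\mu_2/\mu_1$ of order $\epsilon^{-2}$. Increasing $\mu$ therefore crosses them in the stated order.

#### 2. Scenario (ii): chaotic stick-slip drops

*Let $\bar h=\bar h_L$. For every sufficiently small $\epsilon$ there are*

$$
\ell=\tfrac12L_*+O(\epsilon^2),\qquad L=L_*+O(\epsilon^2),\qquad \mu=\mu_c+O(\epsilon^2)
$$

*for which Eq. (1) has a Lorenz attractor. The attractor persists under all small changes of $(\bar h,\ell,L,\epsilon,\mu)$ and carries a unique physical measure, which has a positive Lyapunov exponent. For almost every initial state in its basin on the center manifold:*

- *the drop slips from one stripe to the next infinitely often, always downstream;*
- *its mean speed exists, is positive and does not depend on the initial state;*
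- *the waiting times between slips are unbounded.*

We first derive the Lorenz equations. Fix $\alpha$, $\Omega$ and $\beta>0$. Let $\delta$ be a second small parameter and put $\omega=\epsilon^2\delta$. Choose $(\ell,L,\mu)$ so that, for the rivulet,

$$
\operatorname{tr}M=-\alpha\omega,\qquad \det M=-\Omega\omega^2,\qquad 2Gz_0=\beta\omega .
$$

With $a_0=\omega/(F\sqrt{2|c_1|})=O(\epsilon\delta)$, introduce

$$
U=a_0X,\qquad \hat\lambda U-(\hat\nu+\hat F)V=\omega a_0Y,\qquad z-z_0=-\gamma a_0^2Z,\qquad \tau=\omega t .
$$

For bounded $(X,Y,Z)$, both $V$ and $\Theta$ are $O(a_0^2)$, and $a_0^2/\omega=O(\delta)$. The first line of Eq. (18) gives $X'=Y+O(\delta)$. Using $M^2=(\operatorname{tr}M)M-\det M$, the two lines together give

$$
\omega^2a_0Y'=\omega^2a_0(\Omega X-\alpha Y)+2F^2a_0^3X(c_1X^2-\gamma c_2Z)+O(\omega a_0^3+\epsilon^3a_0^3+\epsilon a_0^4).
$$

Since $S(0,z_0)=0$ and $S$ is even in $A$, we also have

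$$
S=-G\gamma a_0^2(X^2-Z)+O(\epsilon a_0^2),\qquad z=z_0[1+O(\delta)] .
$$

Using $\omega^2=2F^2|c_1|a_0^2$, we arrive at

$$
X'=Y,\qquad Y'=\Omega X-\alpha Y-X^3-\rho XZ,\qquad Z'=\beta(X^2-Z),\tag{19}
$$

with errors $O(\epsilon+\delta)$. The errors are rescaled Taylor remainders of the smooth field (2), so this bound holds in $C^2$ on bounded sets.

Set $\sigma=\beta(1+\rho)/2$, $\alpha=\sigma+1$ and $\Omega=\sigma(r-1)$. The variables

$$
x_1=\sqrt2\,X,\qquad x_2=\sqrt2\,(X+Y/\sigma),\qquad x_3=(X^2+\rho Z)/\sigma
$$

then transform Eq. (19) exactly into

$$
x_1'=\sigma(x_2-x_1),\qquad x_2'=rx_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-\beta x_3.\tag{20}
$$

By Eq. (15), $\rho=13/2$. The choice $\beta=8/3$, $\alpha=11$, $\Omega=270$ therefore gives the classical values $\sigma=10$ and $r=28$.

We now use two published theorems. First, at these values Eq. (20) has a robust attractor [18]. That is, it has a trapping region in which every $C^2$-close field has a transitive singular-hyperbolic attractor containing the continuation of the origin. Second, such an attractor carries a unique physical measure [19]. This measure is ergodic, has a positive Lyapunov exponent and is supported on the whole attractor. It gives the time averages of almost every point of the basin.

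For small $\epsilon$ and $\delta$ these theorems apply to Eq. (2), and they continue to apply at nearby parameter values. Section II B transfers the attractor to Eq. (1).

It remains to describe the motion. On $X=0$ with $A\neq0$, Eq. (18) gives

$$
\dot\varphi=-\dot U/V=\hat\nu+\hat F+O(a_0^2)>0 .
$$

The rays $U=0$ are thus crossed only downstream. Between successive crossings $\varphi$ grows by $\pi$, so the drop advances by $\pi/k=\ell$. We count each crossing as one slip.

The attractor contains both unstable separatrices of the origin, and hence points with either sign of $X$. A dense orbit avoids the invariant axis $X=Y=0$, so it crosses $X=0$ transversally. A flow box around this crossing has positive measure. Typical orbits therefore slip with positive frequency.

The rate $\dot\varphi$ is bounded, and it is continuous off the axis. The axis meets the attractor only at the origin, which has measure zero. The time average of $\dot\varphi$ therefore exists and has the same positive value for all typical orbits.

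Finally, typical orbits pass arbitrarily close to the origin and so spend arbitrarily long times near it. There $X'$ has the sign of $Y$ on $X=0$, and $Y'$ has the sign of $X$ on $Y=0$. An orbit cannot leave the quadrants $XY>0$ during such a passage, so it slips at most once. The waiting times are therefore unbounded.

### E. A single stripe per period: $N=1$

*For every $\bar h$ with $P,g>0$ and every small $\epsilon$, a steady ridge has a Takens–Bogdanov point that coincides with its transverse instability. For $\bar h$ near $\bar h_S$, there are parameter values at which a steady drop has a Shil'nikov homoclinic orbit. Consequently Eq. (1) has horseshoes for an open set of parameters.*

The stripe now adds the constant $-\bar h^3P\xi_1e^{-\bar h}\epsilon$ to $\dot A$. Define $\delta$ by $\delta^3=2\bar h^3P\xi_1e^{-\bar h}\sqrt G\,\epsilon$. Measure amplitudes in units of $\delta/\sqrt G$ and rates in units of $\delta^2$. Then

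$$
\mathbf f=(\lambda_x+i\nu)A-(a^2+\gamma z)A-\tfrac12+O(\delta),\qquad S=\lambda_y-z-\gamma a^2+O(\delta).\tag{21}
$$

Let $J=D_A\mathbf f$. At $z=\delta=0$, equilibria satisfy $a^2[(\lambda_x-a^2)^2+\nu^2]=\frac14$, and

$$
\operatorname{tr}J=2\lambda_x-4a^2,\qquad \det J=(\lambda_x-a^2)(\lambda_x-3a^2)+\nu^2 .
$$

The equilibrium condition and $\operatorname{tr}J=\det J=0$ hold at $(a^2,\lambda_x,\nu)=(\frac12,1,\frac12)$. The Jacobian determinant of these three equations equals 3 there. The point therefore persists for small $\delta$, and $S=0$ fixes $\lambda_y$. This proves the first assertion.

At $\delta=0$, in radial and azimuthal components,

$$
J=\frac12\begin{pmatrix}-1&-1\\1&1\end{pmatrix},\qquad v=(1,-1),\qquad v^*=(1,1),
$$

where $v$ and $v^*$ are the right and left null vectors. Since $\partial\det J/\partial(a^2)=-1$, we have $\partial_v\det J\ne0$.

Now take $\bar h$ near $\bar h_S$, with $\kappa=\delta^2\tilde\kappa$ and $\tilde\kappa$ bounded. We compute the two couplings $v^*\cdot\partial_z\mathbf f$ and $\partial_vS$ at the point just found. For this step we return to unscaled variables, in which $a=O(\delta)$, $\mu=O(\delta^2)$ and $\epsilon=O(\delta^3)$. Put

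$$
\Psi=\partial_z\mathcal E(\Phi)\big|_{z=0},\qquad f_\mu=\frac{\mu na}{2k}.
$$

By Sec. III A, the change of $\Phi$ with $\epsilon$ contributes only $O_4$ to $\partial_\epsilon\mathcal E$ at threshold, because $\partial_\epsilon\Phi$ has no critical modes. By Eq. (9), the leading angular dependence of $\mathcal E$ is then

$$
\tfrac12\epsilon\xi_1e^{-\bar h}(1+w_0z)\,a\cos\varphi .
$$

At equilibrium, Eq. (3) gives $a^{-1}\partial_\varphi\mathcal E=f_\mu+O(\delta^4)$. Hence $a^{-1}\partial_\varphi\Psi=w_0f_\mu+O(\delta^4)$.

Use the coordinates $(\operatorname{Re}A,\operatorname{Im}A,B)$ in Eq. (3), so that $\Gamma=\Gamma_0I+O(\delta)$ with $\Gamma_0>0$. Differentiate the $A$ components with respect to $z$. Divide the $B$ component by $B$ and differentiate it along $v$. The terms involving derivatives of $\Gamma$ or its mixed entries vanish, because $\mathbf f=0$, $S=0$ and $Jv=0$. With Eqs. (4) and (10) we obtain

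$$
\begin{aligned}
\Gamma_0\,v^*\cdot\partial_z\mathbf f&=-\partial_a\Psi+(d_2-w_0)f_\mu+O(\delta^4),\\
\Gamma_0\,\partial_vS&=-2(\partial_a\Psi-w_0f_\mu)+O(\delta^4).
\end{aligned}\tag{22}
$$

The energy contains the term $P\kappa a^2z/4$. Thus $\delta^{-3}\partial_a\Psi$ tends, in $C^1$, to an affine function of $\tilde\kappa$ with nonzero slope. It follows that $\partial_vS$ has a simple zero in $\tilde\kappa$. At this zero the first line of Eq. (22) equals $(d_2-2w_0)f_\mu+O(\delta^4)$. This is nonzero, since $f_\mu$ is of exact order $\delta^3$ and

$$
d_2-2w_0=\frac{s_2^2}4+s_2-\frac12-\frac{n^2}{36}<0\qquad\text{for }-1<s_2<0 .
$$

Return to the scaled variables, fix $\delta$, and let $\mathcal M=\partial(\mathbf f,S)/\partial(A,z)$. Where $S=0$, the elementary symmetric functions of the eigenvalues of the linearized flow are

$$
I_1=\operatorname{tr}J+O(z),\qquad I_2=\det J+O(z),\qquad I_3=2z\det\mathcal M .
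$$

When $\det J=0$, the determinant $\det\mathcal M$ is a nonzero multiple of $(\partial_vS)(v^*\cdot\partial_z\mathbf f)$. At $z=0$ the six real equations

$$
\mathbf f=0,\qquad S=I_1=I_2=\det\mathcal M=0
$$

therefore have a regular solution in $(A,\lambda_x,\nu,\lambda_y,\tilde\kappa)$. By the implicit function theorem it continues to small $z>0$.

The result is a steady drop with a triple zero eigenvalue. It has a single Jordan block, because $\mathcal M$ has rank two. Its normal form is $X'''=a_1X^2+a_2XX'+\dots$. The coefficients $a_1$ and $a_2$ are nonzero multiples of the derivatives of $I_3$ and $I_2$ along the kernel.

As $z\to0$ the kernel tends to $(v,0)$, so the derivative of $I_2$ tends to $\partial_v\det J\ne0$. Equation (21) with $\gamma=O(\delta^2)$ gives $\det\mathcal M=-\det J+O(\delta)$ in $C^1$. The derivative of $I_3$ is therefore also nonzero. Thus $a_1a_2\ne0$. The regularity of the six equations provides a transversal three-parameter unfolding.

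Every transversal unfolding of such a nilpotent point contains Shil'nikov homoclinic orbits arbitrarily close to it [14]. For the use of this theorem on center manifolds, see Ref. [15]. These orbits are accompanied by horseshoes [20], which persist under small changes of the parameters. This proves the remaining assertions.

## IV. INTERPRETATION

For two stripes per period, the position of a drop is independent of its shape at leading order. Depinning is then a sniper bifurcation at the force (12), for ridges and drops alike. The coefficients $c_1$ and $c_2$ describe the first feedback of shape on position.

In Scenario (i), $c_1<0$ means that a taller ridge depins at a smaller force. The resulting order $\mu_{\rm sn}<\mu_g<\mu_{\rm hopf}$ is the one inferred in Ref. [4]. The positive saddle quantity, $\operatorname{tr}M>0$, agrees as well. Here a pitchfork takes the place of the saddle-node of steady ridges.

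In Scenario (ii), growth of the downstream modulation reduces the spanwise modulation after a delay. Because $c_2>0$, this weakens the pinning. The parameter $\rho$ is the ratio of this delayed feedback to the instantaneous one. The mechanism needs two amplitudes and a phase, so it lies outside the planar model of Ref. [5].

The Lorenz parameter $r$ *decreases* as the force increases. A change of $\mu$ alone by $O(\epsilon^3\delta^2)$ changes $\Omega$ by $O(1)$ and leaves $\alpha$ and $\beta$ unchanged at leading order. The steady drops of Eq. (20) are stable for $1<r<470/19$. Starting from the chaotic state, a slightly stronger force therefore restores stable pinning.

## V. CONCLUSIONS

We have derived the reduced dynamics of depinning from the lubrication equation and obtained its stability diagram in closed form. We have shown that the gluing scenario conjectured in Ref. [4] occurs, and that the proposed interaction with the transverse instability exists and produces chaos. With two stripes per period the chaos is attracting, occupies an open set of parameters and carries drops downstream. With one stripe per period we have proved the existence of chaotic rocking, but not that it is attracting.

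The results concern weak contrast and periods near $L_*$, and we have no explicit bound on the admissible $\epsilon$. In Scenario (ii) the moving part of the profile is small even compared with the static imprint of the stripes. Stability to longer perturbations, and hence coarsening, is not addressed. The only computer-assisted ingredient is Tucker's published theorem [18]. Whether the chaotic region extends to the large drops at $\epsilon=0.3$ and $L_x=40$ studied in Ref. [4] remains open.
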